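\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[text={6.5truein,9truein},left=1truein,top=1truein]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{remark}[para]{Remark}
\newtheorem{definition}[para]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\numberwithin{equation}{para}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\HH{{\mathbb H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\newcommand\isomplus{\mathrm{Isom}_+}

\begin{document}

\title{A short proof of a Margulis bound for Haken manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $0.3$ is a Margulis number for every
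orientable hyperbolic $3$-manifold homeomorphic to the interior of a
Haken manifold. This includes the bounds $0.286$ and $0.292$ of Culler
and Shalen. The proof uses neither Patterson--Sullivan measures nor the
tameness theorem, and it reproves the $\log(2k-1)$ Theorem along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\HH^3/\Gamma$ be an orientable hyperbolic $3$-manifold, so that
$\Gamma$ is a discrete, torsion-free subgroup of $\isomplus(\HH^3)$.
The displacement of a point $P\in\HH^3$ under $g\in\Gamma$ is
$d_P(g)=\dist(P,gP)$. It satisfies $d_P(g^{-1})=d_P(g)$ and
$d_P(gh)\le d_P(g)+d_P(h)$. A number $\mu>0$ is a {\it Margulis number}
for $M$ if
$$\max(d_P(x),d_P(y))\ge\mu$$
for all $P\in\HH^3$ and all non-commuting $x,y\in\Gamma$.

Meyerhoff \cite{meyerhoff} showed that $0.104$ is a Margulis number for
every such $M$, and computations in \cite{GHHT} show that no number
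larger than $0.775$ has this property. Culler and Shalen
\cite{haken} proved that $0.286$ is a Margulis number when $M$ is
homeomorphic to the interior of a Haken manifold, and that $0.292$ is one
if, in addition, $H_1(M;\QQ)\ne0$ or $M$ is closed and contains a
semi-fiber. Shalen \cite{generic} went on to show that $0.29$ is a
Margulis number for all but finitely many $M$.

We shall prove the following theorem. Since any positive number smaller
than a Margulis number is again one, it contains both assertions of the
theorem of Culler and Shalen.

\begin{theorem}\label{main}
Let $\alpha=1.353\ldots$ be the real root of $t^3-t^2+t-2$. If an
orientable hyperbolic $3$-manifold $M$ is homeomorphic to the interior of
a Haken manifold, closed or not, then $\log\alpha=0.302\ldots$ is a
Margulis number for $M$.
\end{theorem}

The proof in \cite{haken}, which is the only earlier one that we know of,
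lets $\Gamma$ act on a tree and combines three kinds of estimates. For
free subgroups it uses the $\log3$ Theorem \cite{paradoxical,accs}, in a
form that depends on tameness \cite{agol,cg}. For free semigroups it uses
a packing argument \cite{sw}. In the remaining case it decomposes a
Patterson--Sullivan measure, and must show that the limit set of an edge
group has area zero. Further topological results control the fixed trees
of elements, and hyperbolic trigonometry is needed to reach the stated
constants. Fibers and semi-fibers are handled by a separate argument.

We keep the tree, and obtain all our estimates from the probability
measures on $\HH^3$ with densities proportional to
$\exp(-s\dist(P,\cdot))$, where $s>2$. These can be pushed forward to any
set on which $\Gamma$ acts, so limit sets never appear. A one-variable
calculation bounds their variation with $P$, and gives an inequality
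$$\sum_i\frac1{1+\exp d_P(g_i)}\le1$$
whenever the elements $g_i$ satisfy a simple ping-pong condition. We apply
it to the three conjugates $x^{-1}yx$, $y$ and $xyx^{-1}$. Their word
lengths $3$, $1$, $3$ give the constant $\log\alpha$ directly. This one
triple serves in both of the cases that required trigonometry in
\cite{haken}, and in the other cases the easier bound $\frac12\log2$ holds.

Several ingredients are borrowed. The division into cases according to
the action on a tree, the use of the pair $x^2$, $yx^2y^{-1}$ and of a pair
of commutators, and the disjoint translates of a half-tree in Lemma
\ref{elliptic} are adapted from \cite{haken}. The idea of bounding
displacements by means of a paradoxical decomposition is due to Culler and
Shalen \cite{paradoxical}, and our Lemma \ref{variation} is a counterpart,
inside $\HH^3$, of their comparison with a spherical cap
\cite[Lemma 5.5]{paradoxical}, corrected in \cite[Section 2]{haken}.
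Exponential weights with exponent tending to a critical value are familiar
from \cite{patterson} and \cite{bcg}. Lemma \ref{hyperbolic} is the
ping-pong argument of Bucher and de la Harpe \cite{BH}. We prove all of
these statements in the forms needed. Apart from textbook facts, the only
result that we assume is a topological theorem of Jaco and Shalen on
two-generator subgroups (Theorem \ref{JS}), which is also used in
\cite{haken}.

The measures are introduced in Section \ref{measure section}, and the
displacement inequalities are derived in Section
\ref{decomposition section}. Section \ref{tree section} contains two lemmas
on trees, and Section \ref{haken section} collects what we need about
Haken manifolds. Theorem \ref{main} is proved in Section
\ref{proof section}.

\section{Measures on hyperbolic space}\label{measure section}

\begin{para}
Fix a number $s>2$. A sphere of radius $r$ in $\HH^3$ has area
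$4\pi\sinh^2r$, so there is a constant $c=c(s)>0$ such that
$$m_P(U)=c\int_U e^{-s\dist(P,z)}\,d\mathrm{vol}(z)$$
defines a Borel probability measure on $\HH^3$ for every $P\in\HH^3$. For
every isometry $g$ and all points $P$, $Q$ we have
\begin{equation}\label{basic}
m_{gP}(gU)=m_P(U)\qquad\text{and}\qquad
m_Q(U)\ge e^{-s\dist(P,Q)}m_P(U),
\end{equation}
the second by the triangle inequality.
\end{para}

\begin{lemma}\label{variation}
If $U\subset\HH^3$ is a Borel set, and $P$ and $Q$ are points at distance
$h$, then
$$m_P(U)+m_Q(\HH^3-U)\ge\frac2{1+e^{sh/2}}.$$
\end{lemma}

\begin{proof}
If $U$ or its complement has volume $0$, the left side is $1$ and the
assertion is clear. Otherwise, let $t\mapsto P_t$ be a unit-speed geodesic
with $P_0=P$ and $P_h=Q$, and set $a=a(t)=m_{P_t}(U)\in(0,1)$. For
$z\ne P_t$, let $u(z)$ be the cosine of the angle at $P_t$ between the
velocity of the geodesic and the segment to $z$. The $t$-derivative of
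$\dist(P_t,z)$ is $-u(z)$, and so
$$a'(t)=s\int_Uu\,dm_{P_t}.$$
(By the triangle inequality, the difference quotients of the density near
$t$ are dominated by a constant multiple of the density at $t$. This
justifies differentiating under the integral sign.)

The measure $m_{P_t}$ is invariant under rotations about $P_t$. By
Archimedes' theorem on the area of a spherical zone, $u$ is therefore
uniformly distributed on $[-1,1]$ with respect to $m_{P_t}$. Setting
$b=1-2a$ and using $u\le b+\max(u-b,0)$, we find
$$\int_Uu\,dm_{P_t}\le ab+\frac12\int_b^1(v-b)\,dv=a(1-2a)+a^2=a(1-a).$$
Thus $a'\le sa(1-a)$. Write $a=\frac12(1+\tanh\theta)$. Then
$a'=2a(1-a)\theta'$, so that $\theta'\le s/2$. With $\theta_0=\theta(0)$ and
$\delta=sh/2$, it follows that
$$a(h)-a(0)\le\frac{\tanh(\theta_0+\delta)-\tanh\theta_0}2
=\frac{\sinh\delta}{\cosh(2\theta_0+\delta)+\cosh\delta}
\le\frac{\sinh\delta}{1+\cosh\delta}=1-\frac2{1+e^\delta}.$$
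Since $m_P(U)+m_Q(\HH^3-U)=1-(a(h)-a(0))$, this proves the lemma.
\end{proof}

\section{Decompositions and displacements}\label{decomposition section}

In this section $\Gamma$ is any discrete, torsion-free subgroup of
$\isomplus(\HH^3)$, and $P$ is any point of $\HH^3$.

\begin{para}\label{push}
Let $\Omega$ be a set on which $\Gamma$ acts, and let $\omega\in\Omega$.
Choose a Borel set $\Delta\subset\HH^3$ that meets each $\Gamma$-orbit
exactly once. As $\Gamma$ acts freely on $\HH^3$, we may define an
equivariant map $f:\HH^3\to\Omega$ by $f(gz)=g\omega$ for $g\in\Gamma$ and
$z\in\Delta$. The preimage of any $S\subset\Omega$ is a countable union of
translates of $\Delta$. Hence, for a given $s>2$, the formula
$$\nu_P(S)=m_P(f^{-1}(S))$$
defines a probability measure on all subsets of $\Omega$. These measures
inherit the properties (\ref{basic}), for $g\in\Gamma$, and the inequality
of Lemma \ref{variation}. Since countably many translates of $\Delta$
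cover $\HH^3$, we have $\nu_P(S)>0$ whenever $\omega\in S$.
\end{para}

\begin{definition}
A list $(g_0,\ldots,g_k)$ of elements of a group $G$ is
{\it paradoxical} if there is a non-empty $G$-set $\Omega$, with pairwise
disjoint subsets $A_0,\ldots,A_k$ and pairwise disjoint subsets
$B_0,\ldots,B_k$, such that $g_iA_i=\Omega-B_i$ for every $i$. (The $A_i$
may meet the $B_j$.) Elements of $G$ are {\it independent} if they form a
basis of a free subgroup.
\end{definition}

\begin{proposition}\label{key}
If $(g_0,\ldots,g_k)$ is a paradoxical list in $\Gamma$, then
$$\sum_{i=0}^k\frac1{1+\exp d_P(g_i)}\le1.$$
\end{proposition}

\begin{proof}
Construct measures on $\Omega$ as in \ref{push}. We have
$\nu_P(A_i)=\nu_{g_iP}(g_iA_i)=\nu_{g_iP}(\Omega-B_i)$, so Lemma
\ref{variation} gives
$$\nu_P(B_i)+\nu_P(A_i)\ge\frac2{1+\exp(s\,d_P(g_i)/2)}.$$
By disjointness, the sum of the left sides over $i$ is at most $2$. Now
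let $s$ decrease to $2$.
\end{proof}

\begin{lemma}\label{free}
If the elements $u_i=g_ig_0^{-1}$ of $\Gamma$, for $1\le i\le k$, are
independent, then $(g_0,\ldots,g_k)$ is paradoxical.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $\Omega=\Gamma$ by left multiplication. Choose
representatives for the right cosets of $\langle u_1,\ldots,u_k\rangle$.
Each element of $\Gamma$ is uniquely a product $wr$, where $w$ is a reduced
word in the $u_i$ and $r$ is a representative. Let $W_i^{\pm}$ consist of
the elements for which $w$ begins with $u_i^{\pm1}$. These $2k$ sets are
pairwise disjoint, and $u_iW_i^-=\Omega-W_i^+$. The required sets are
$$B_i=W_i^+,\quad A_i=g_0^{-1}W_i^-\quad(1\le i\le k),\qquad
B_0=\bigcup_{i=1}^kW_i^-,\quad A_0=g_0^{-1}(\Omega-B_0).\qedhere$$
\end{proof}

\begin{remark}
Taking $g_0=1$ in Lemma \ref{free} and Proposition \ref{key}, we see that
independent elements $u_1,\ldots,u_k$ of $\Gamma$ satisfy
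$\sum_{i=1}^k(1+\exp d_P(u_i))^{-1}\le\frac12$. This is the $\log(2k-1)$
Theorem of Anderson, Canary, Culler and Shalen \cite{accs}, in the general
form usually obtained with the help of tameness. Balacheff and Merlin
\cite{BM} gave a short proof of a version in which each displacement is
multiplied by the critical exponent of the free group, which may be as
large as $2$. It is the averaging over directions in Lemma \ref{variation}
that saves this factor of $2$.
\end{remark}

\begin{proposition}\label{semigroup}
Let $x,y\in\Gamma$. Suppose that some $\Gamma$-set has a non-empty subset
$S$ such that $xS$ and $yS$ are disjoint subsets of $S$. Then
$\max(d_P(x),d_P(y))\ge\frac12\log2$.
\end{proposition}

\begin{proof}
Apply \ref{push} with $\omega\in S$, and set $D=\max(d_P(x),d_P(y))$. By
(\ref{basic}),
$$\nu_P(S)\ge\nu_P(xS)+\nu_P(yS)=\nu_{x^{-1}P}(S)+\nu_{y^{-1}P}(S)
\ge2e^{-sD}\nu_P(S).$$
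Divide by $\nu_P(S)>0$ and let $s$ decrease to $2$.
\end{proof}

\section{Two lemmas on trees}\label{tree section}

Let a group $G$ act simplicially, without inversions, on a tree $T$.
Recall from \cite[I.6]{serre} that each $g\in G$ is either {\it elliptic},
meaning that its fixed set $\Fix(g)$ is a non-empty subtree, or
{\it hyperbolic}, meaning that it acts as a non-trivial translation on a
unique line, its {\it axis}. Removing an open edge divides the vertices of
$T$ into two sets, which we call the {\it sides} of the edge.

\begin{lemma}\label{elliptic}
Let $x,y\in G$. If $x$ is elliptic, and $x^2$ and $yx^2y^{-1}$ have no
common fixed vertex, then $(x^{-1}yx,\ y,\ xyx^{-1})$ is paradoxical.
\end{lemma}

\begin{proof}
Set $K=\Fix(x^2)$, and let $v\in K$ be a vertex fixed by $x$. We first
claim that if $C$ is a side of an edge and $C\cap K=\emptyset$, then
$x^{-1}C$, $C$ and $xC$ are pairwise disjoint. Let $p$ be the endpoint of
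the edge that lies in $C$. Then $x^iC$ consists of the vertices $w$ such
that the arc from $v$ to $w$ contains $x^ip$. The vertices $x^{-1}p$, $p$
and $xp$ are equidistant from $v$, and they are distinct because
$p\notin K$. An arc starting at $v$ therefore contains at most one of
them, which proves the claim.

By hypothesis the subtrees $K$ and $yK=\Fix(yx^2y^{-1})$ are disjoint. Any
edge of the shortest arc joining them has a side $A$ disjoint from $yK$,
while its other side $B$ is disjoint from $K$. The claim applies to both
$y^{-1}A$ and $B$. Thus for $i=-1,0,1$ the sets $A_i=x^iy^{-1}A$ are
pairwise disjoint, and so are the sets $B_i=x^iB$. Finally,
$(x^iyx^{-i})A_i=x^iA$ is the complement of $B_i$ in the vertex set of $T$.
\end{proof}

\begin{lemma}\label{hyperbolic}
Let $x,y\in G$ be hyperbolic elements with distinct axes. After replacing
one or both by their inverses if necessary, there is a non-empty set $S$
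of vertices such that $xS$ and $yS$ are disjoint subsets of $S$.
\end{lemma}

\begin{proof}
Let $L_x$ and $L_y$ be the axes. If they are disjoint, let $v_x\in L_x$ and
$v_y\in L_y$ be the endpoints of the shortest arc joining them. If they
meet, their intersection is a vertex, a segment or a ray, and we let
$v_x=v_y$ be an endpoint of it. In either case there are an edge $e_x$ of
$L_x$ at $v_x$ which is not in $L_y$, and an edge $e_y$ of $L_y$ at $v_y$
which is not in $L_x$. Let $X$ be the side of $e_x$ not containing $v_x$,
and $Y$ the side of $e_y$ not containing $v_y$.

Consider the nearest-point projection to $L_x$. It maps $Y$ to $v_x$, and
$X$ is the set of vertices that it maps strictly beyond $v_x$ in the
direction of $e_x$. In particular $X\cap Y=\emptyset$. Inverting $x$ if
necessary, we may assume that $x$ translates in this direction. Since the
projection commutes with $x$, we have $x(X\cup Y)\subset X$. In the same
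way we may arrange that $y(X\cup Y)\subset Y$. Take $S=X\cup Y$.
\end{proof}

\section{Subgroups of Haken manifold groups}\label{haken section}

A {\it Haken manifold} is a compact, orientable, irreducible $3$-manifold
that either is a ball or contains a properly embedded, two-sided,
connected, $\pi_1$-injective surface which is neither a sphere nor
boundary-parallel. In this section $M=\HH^3/\Gamma$ is an orientable
hyperbolic $3$-manifold homeomorphic to the interior of a Haken manifold
$N$. We shall need the following case of \cite[Theorem VI.4.1]{JS}.

\begin{theorem}[Jaco--Shalen]\label{JS}
Every two-generator subgroup of infinite index in $\Gamma$ is free or free
abelian.
\end{theorem}

\begin{proposition}\label{tree}
If $\Gamma\ne\{1\}$, then $\Gamma$ acts without inversions on a tree $T$ in
such a way that any two non-commuting elements with a common fixed vertex
are independent.
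\end{proposition}

\begin{proof}
We first recall why there is an action with no global fixed vertex. If
$H_1(N;\QQ)\ne0$, then $\Gamma$ maps onto $\ZZ$ and so acts on a line by
translations. If $H_1(N;\QQ)=0$, then by duality every component of
$\partial N$ is a sphere. As $N$ is irreducible and is not a ball, it is
closed. It therefore contains a closed, orientable, $\pi_1$-injective
surface $F$ of positive genus, which must separate $N$ into two pieces
$N_1$ and $N_2$. Again by duality, $H_1(F;\QQ)\to H_1(N_j;\QQ)$ has
non-zero kernel, so the injection $\pi_1(F)\to\pi_1(N_j)$ is not onto.
Hence $\Gamma=\pi_1(N_1)*_{\pi_1(F)}\pi_1(N_2)$ is a non-trivial
amalgamated product, and we take $T$ to be its tree \cite[I.4]{serre}.

Every vertex stabilizer has infinite index. Otherwise some orbit would
span a finite invariant subtree, and $\Gamma$ would fix its center; as
there are no inversions, $\Gamma$ would then fix a vertex. By Theorem
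\ref{JS}, two non-commuting elements of a vertex stabilizer generate a free
group of rank $2$, and hence form a basis of it.
\end{proof}

\begin{lemma}\label{commute}
Suppose that $x,y\in\Gamma$ do not commute. Then
\begin{enumerate}
\item $x^n$ and $yx^ny^{-1}$ do not commute for any $n\ne0$; and
\item $xyx^{-1}y^{-1}$ and $x^{-1}yxy^{-1}$ do not commute.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the fixed set of $x$ on the sphere at infinity. Since $\Gamma$
is discrete and torsion-free, the stabilizer of $E$ in $\Gamma$ is abelian,
and each of its non-trivial elements has fixed set $E$. If $yx^ny^{-1}$
commutes with $x^n$, it lies in this stabilizer, so its fixed set $yE$ is
equal to $E$. Then $y$ commutes with $x$, a contradiction. This proves (1).

By (1), $x$ does not commute with $yx^{-1}y^{-1}$, and hence not with
$u=xyx^{-1}y^{-1}$. Applying (1) to $u$ and $x^{-1}$, we find that $u$ does
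not commute with $x^{-1}ux=(x^{-1}yxy^{-1})^{-1}$. This proves (2).
\end{proof}

\section{Proof of the main theorem}\label{proof section}

The polynomial $R(t)=t^3-t^2+t-2$ is strictly increasing, and
$R(1.35)<0<R(\sqrt2)$. Hence $e^{0.3}<1.35<\alpha<\sqrt2$.

\begin{proof}[Proof of Theorem \ref{main}]
Write $M=\HH^3/\Gamma$. Let $x,y\in\Gamma$ be non-commuting elements, let
$P\in\HH^3$, and set $t=\exp\max(d_P(x),d_P(y))$. We must show that
$t\ge\alpha$.

Observe first that this holds if the triple $(x^{-1}yx,\ y,\ xyx^{-1})$ is
paradoxical. Indeed, Proposition \ref{key} then gives
$$\frac1{1+t}+\frac2{1+t^3}\le1,$$
and on multiplying by $1+t^3$ we obtain $R(t)\ge0$.

Let $T$ be the tree given by Proposition \ref{tree}. After interchanging
$x$ and $y$ if necessary, we are in one of the following four cases.

\smallskip
{\it Case 1: $x$ is elliptic, and $x^2$ and $yx^2y^{-1}$ have no common
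fixed vertex.} The triple is paradoxical by Lemma \ref{elliptic}.

\smallskip
{\it Case 2: $x$ and $y$ are hyperbolic and have the same axis.} Both act
on the axis by translations, so it is fixed pointwise by
$(xyx^{-1})y^{-1}$ and $(x^{-1}yx)y^{-1}$. By Lemma \ref{commute}(2) and
Proposition \ref{tree}, these two elements are independent. The triple is
therefore paradoxical by Lemma \ref{free}, applied with $g_0=y$.

\smallskip
{\it Case 3: $x^2$ and $yx^2y^{-1}$ have a common fixed vertex.} By Lemma
\ref{commute}(1) and Proposition \ref{tree}, they are independent. Thus
$(1,\ x^2,\ yx^2y^{-1})$ is paradoxical by Lemma \ref{free}, and
Proposition \ref{key} gives
$$\frac12+\frac1{1+t^2}+\frac1{1+t^4}\le1.$$
Since $\frac12+\frac13+\frac15>1$, it follows that $t>\sqrt2>\alpha$.

\smallskip
{\it Case 4: $x$ and $y$ are hyperbolic and have distinct axes.} Inverting
$x$ or $y$ does not change $t$, so Lemma \ref{hyperbolic} and Proposition
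\ref{semigroup} give $t\ge\sqrt2>\alpha$.
\end{proof}

\end{document}
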